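\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\bbQ}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On $15$-congruences of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are infinitely many pairs of geometrically non-isogenous elliptic curves over $\bbQ$, with infinitely many $j$-invariants, whose $15$-torsion subgroups are isomorphic as Galois modules. The isomorphisms preserve the Weil pairing and the mod $15$ representations are surjective. Such families were previously known for $N$-torsion with $N\le 14$.

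We show that the relevant modular diagonal quotient surface is birational to an explicit double cover of a cubic surface. The family is parametrised by an elliptic curve of positive rank on this double cover.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $E'$ be elliptic curves over a field $K$ of characteristic $0$. An \emph{$N$-congruence} between them is an isomorphism of Galois modules $\phi\colon E[N]\to E'[N]$. It is an \emph{$(N,r)$-congruence} if it raises the Weil pairing to the power $r$. Any isogeny of degree prime to $N$ gives an $N$-congruence. The Frey--Mazur conjecture predicts that for large $N$ all $N$-congruent curves over $\bbQ$ are isogenous.

In the other direction, one may ask for which $N$ there are infinitely many pairs of $j$-invariants of $N$-congruent, geometrically non-isogenous elliptic curves over $\bbQ$. For $N=12$ such families were found by Chen \cite{Chen} and Fisher \cite{Fmod} when $r=1$, and by Frengley \cite{Fr12} for every $r$. Table~1 of \cite{Fr12} surveys the smaller levels. Fisher \cite{F13} treated $N=13$, and Frengley \cite{Frthesis} treated $N=14$. As recorded in \cite[Section~1]{FrH}, infinite families are thus known for $N\le 14$. To our knowledge none has been given for any larger $N$. For $N=17$ only two pairs are known up to twist, due to Cremona and to Fisher \cite{F17}. There are infinite families for certain even $N$ up to $36$ in \cite{Frtw}, but they consist of quadratic twists, which are geometrically isomorphic.

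Write $Z(N,r)$ for the coarse moduli space of triples $(E,E',\phi)$ with $\phi$ an $(N,r)$-congruence. Write $W(N,r)$ for its quotient by the involution exchanging $E$ and $E'$; for $r=1$ this involution is $(E,E',\phi)\mapsto(E',E,\phi^{-1})$. Equations for the surfaces $Z(12,r)$ are the main result of \cite{Fr12}. Our first theorem gives equations at level $15$.

\begin{theorem}\label{thm:Z}
The surface $Z(15,1)$ is birational over $\bbQ$ to the affine surface
\[
\Sigma:\qquad v^2=xu^2+x^2-3x+1,\qquad z^2=F(x,u,v),
\]
where
\begin{align*}
F={}&u^4+4u^3v-16u^2v^2+(92x^2-72x+14)u^2-(144x^2-88x+12)uv\\
&-432x^4+272x^3+44x^2-56x+9 .
\end{align*}
The map to $W(15,1)$ is given by forgetting $z$, and $W(15,1)$ is rational over $\bbQ$.
\end{theorem}

The pair of elliptic curves attached to a point of $\Sigma$ is given by \eqref{eq:J}, \eqref{eq:curves} and \eqref{eq:five} below.

\begin{remark}
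Frengley proved that $W(15,1)$ is rational over $\bbC$, and its rationality over $\bbQ$ is a case of a conjecture in \cite[Section~1]{FrH}. As reported there, he had shown that $W(15,2)$ and $W(15,11)$ are rational over $\bbQ$.
\end{remark}

The surface $Z(15,1)$ is of general type \cite[Theorem~4]{KS}, so it is expected to contain only finitely many curves of genus at most $1$. We find one which has infinitely many rational points and does not come from an isogeny.

\begin{theorem}\label{thm:inf}
There are infinitely many pairs of $j$-invariants of $(15,1)$-congruent elliptic curves over $\bbQ$ which are not geometrically isogenous.

More precisely, the genus $1$ curve
\[
\cC:\quad y^2=(3w^2-11)(25-w^2)
\]
has infinitely many rational points, and there are elliptic curves $\cE,\cE'$ over $\bbQ(\cC)$ such that for all but finitely many $p\in\cC(\bbQ)$:
\begin{enumerate}
\item[(i)] the specialisations $\cE_p$ and $\cE'_p$ are $(15,1)$-congruent over $\bbQ$;
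\item[(ii)] they are not isogenous over $\Qbar$;
\item[(iii)] their mod $15$ Galois representations have image $\GL_2(\bbZ/15\bbZ)$.
\end{enumerate}
\end{theorem}

For example, the point $(w,y)=(\frac{25}{13},\frac{240}{169})$ of $\cC$ maps to $(x,u,v,z)=(\frac{56}{169},\frac{11}{65},\frac{23}{65},\frac{23808}{714025})$. Up to order and simultaneous quadratic twist it gives the $(15,1)$-congruent curves
\begin{align*}
E&:\ Y^2=X^3-31\cdot 11423177225111\,X-31^2\cdot 2778157856703876501,\\
E'&:\ Y^2=X^3-4\cdot31^3\cdot 8624177657699\,X+31^5\cdot 14048977029794961269 .
\end{align*}
Their $j$-invariants are
\[
-\frac{2^8\cdot3^3\cdot 11423177225111^3}{7^4\cdot 11^{15}\cdot 13^3\cdot179\cdot661^5}
\qquad\text{and}\qquad
-\frac{2^{14}\cdot3^3\cdot 8624177657699^3}{7\cdot 13^3\cdot 17^{15}\cdot179\cdot661^5}.
\]
Only one of these is integral at $11$, so the curves are not geometrically isogenous. Their traces of Frobenius at $29$, for instance, are $-9$ and $6$.

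\begin{remark}
We do not settle whether there is a family over $\bbQ(t)$, or whether Theorem~\ref{thm:inf} has an analogue over $\bbQ$ for the other powers at level $15$ or for any $N\ge16$.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:mod} recalls Klein's forms for $X(3)$ and $X(5)$ and bounds the geometric genus of $Z(15,1)$. Section~\ref{sec:sym} gives a symmetric criterion for two curves to be both $3$- and $5$-congruent. The use of bi-invariants follows Fisher \cite{F13,F17} and Frengley \cite{Fr12}, and the plan of matching symmetric data at two coprime levels is taken from \cite{Fr12}. We prove Theorem~\ref{thm:Z} in Section~\ref{sec:comp} and Theorem~\ref{thm:inf} in Section~\ref{sec:curves}. The only lengthy calculations are the polynomial identities of Lemmas~\ref{lem:three}, \ref{lem:five} and~\ref{lem:id}, all of which are stated in full.

\section{The modular curves $X(3)$ and $X(5)$ and the surface $Z(15,1)$}\label{sec:mod}

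\subsection{Klein's forms}
For $N=3$ put $k=1$ and
\[
D=-\tfrac13b(a^3+b^3),\qquad c_4=a(a^3-8b^3),\qquad c_6=-a^6-20a^3b^3+8b^6 .
\]
For $N=5$ put $k=5$ and
\begin{align*}
D&=ab(a^{10}-11a^5b^5-b^{10}),\\
c_4&=a^{20}+228a^{15}b^5+494a^{10}b^{10}-228a^5b^{15}+b^{20},\\
c_6&=-a^{30}+522a^{25}b^5+10005a^{20}b^{10}+10005a^{10}b^{20}-522a^5b^{25}-b^{30}.
\end{align*}
In both cases $\deg c_4=4k$, $\deg c_6=6k$ and $c_4^3-c_6^2=1728D^N$.

We use the following facts, due to Klein; see \cite[Section~3]{FHess}, where the coordinates for $N=3$ differ by $(a,b)\mapsto(b/3,a)$. The map $c_4^3/D^N\colon\bbP^1\to\bbP^1$ is the quotient by a tetrahedral group for $N=3$ and by an icosahedral group for $N=5$. Let $\widetilde\Gamma_N\subset\SL_2(\Qbar)$ be the preimage of this group. There is a character $\chi$ of $\widetilde\Gamma_N$, of order $6-N$, with $c_4\circ\gamma=\chi(\gamma)^2c_4$ and $c_6\circ\gamma=\chi(\gamma)^3c_6$. Put
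\[
G_3=\{\chi(\gamma)\gamma:\gamma\in\widetilde\Gamma_3\},\qquad G_5=\mu_5\cdot\widetilde\Gamma_5 .
\]
Then $G_N$ preserves $c_4$ and $c_6$, its determinants lie in $\mu_N$, and its subgroup of scalars is $\mu_{2k}$.

Suppose that $c_4(\xi)=c_4(\eta)\ne0$ and $c_6(\xi)=c_6(\eta)\neq0$ for two geometric points $\xi,\eta$ of $\bbA^2$. Then $\eta=\lambda g\xi$ for some $g\in G_N$ and some scalar $\lambda$, and necessarily $\lambda^{2k}=1$. Hence $\xi$ and $\eta$ lie in the same $G_N$-orbit.

\subsection{Level structures}
Let $V=\bbA^2\setminus\{D=0\}$, and consider the family of elliptic curves
\[
E_\xi:\quad Y^2=X^3-27c_4(\xi)X-54c_6(\xi),\qquad \xi=(a,b)\in V .
\]

\begin{lemma}\label{lem:level}
Let $M$ be the group of $N$-torsion sections of this family over $V_{\Qbar}$. For each geometric point $\xi$ of $V_{\Qbar}$, evaluation is an isomorphism $\iota_\xi\colon M\to E_\xi[N]$. Moreover:
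\begin{enumerate}
\item[(i)] the pullback to $M$ of the Weil pairing is independent of $\xi$;
\item[(ii)] for $g\in G_N$, the automorphism $\iota_\xi^{-1}\iota_{g\xi}$ of $M$ is independent of $\xi$;
\item[(iii)] for a scalar $\lambda\neq0$, the map $\iota_{\lambda\xi}$ is $\iota_\xi$ followed by $(X,Y)\mapsto(\lambda^{2k}X,\lambda^{3k}Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_1(V(\bbC))$ is normally generated by small loops around the lines $D=0$. At a general point of such a line $c_4\ne0$ and the discriminant vanishes to order $N$. The local monodromy is therefore conjugate to $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$, which is trivial modulo $N$. So the $N$-torsion is constant over $V_{\Qbar}$.

Parts (i) and (ii) hold because $V$ is connected. The two maps in (iii) differ by an automorphism of $M$ which is locally constant in $(\lambda,\xi)$ and is trivial for $\lambda=1$.
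\end{proof}

\subsection{The surface $Z(15,1)$}
Over $\bbC$ the surface $Z(15,1)$ is birational to the quotient of $X(15)\times X(15)$ by the diagonal action of $G=\SL_2(\bbZ/15\bbZ)/\{\pm1\}$; see \cite{KS} or \cite[Lemma~2.1]{Fr12}. Its numerical invariants were determined in \cite{Her,KS}. We need only the following bound, for which we include a proof.

\begin{lemma}\label{lem:pg}
A smooth projective model of $Z(15,1)$ has $p_g\ge4$.
\end{lemma}

\begin{proof}
Put $H=H^0(X(15),\Omega^1)$, so that $p_g=\dim(H\otimes H)^G$. Since $H^1(X(15),\bbC)\cong H\oplus H^\vee$, it suffices to find four distinct self-dual irreducible representations occurring in $H^1$.

Let $g_2,g_3,g_{15}\in G$ generate inertia groups above $j=1728,0,\infty$. A non-trivial irreducible representation $\pi$ occurs in $H^1$ with multiplicity
\[
\dim\pi-\dim\pi^{g_2}-\dim\pi^{g_3}-\dim\pi^{g_{15}} .
\]
Let $\mathbf2$ and $\mathbf3$ be the self-dual irreducible representations of $\SL_2(\bbF_3)$ of those dimensions. Let $\mathbf4$ and $\mathbf5$ be the irreducible representations of $\SL_2(\bbF_5)/\{\pm1\}$, and $\mathbf4'$ and $\mathbf6'$ the faithful irreducible representations of $\SL_2(\bbF_5)$, of the indicated dimensions. All are self-dual, and the character tables give
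\[
\begin{array}{c|cccc}
\pi&\dim\pi&\dim\pi^{g_2}&\dim\pi^{g_3}&\dim\pi^{g_{15}}\\\hline
\mathbf3\otimes\mathbf5&15&7&5&1\\
\mathbf3\otimes\mathbf4&12&6&4&0\\
\mathbf2\otimes\mathbf4'&8&4&2&0\\
\mathbf2\otimes\mathbf6'&12&6&4&0
\end{array}
\]
Each of these has multiplicity $2$.
\end{proof}

\section{Symmetric conditions for $3$- and $5$-congruences}\label{sec:sym}

For $\xi=(a,b)$ and $\xi'=(a',b')$ put $\delta=\delta(\xi,\xi')=ab'-a'b$. We write $c_4,c_6,D$ for the values of Klein's forms at $\xi$, and $c_4',c_6',D'$ for their values at $\xi'$. For $\xi,\xi'\in V$ define
\[
\phi_{\xi,\xi'}=\iota_{\xi'}\iota_\xi^{-1}\colon E_\xi[N]\to E_{\xi'}[N].
\]
This isomorphism preserves the Weil pairing by Lemma~\ref{lem:level}(i).

\begin{lemma}\label{lem:crit}
Let $N\in\{3,5\}$ and $\xi,\xi'\in V(\Kbar)$. Suppose that $j(E_\xi)$ and $j(E_{\xi'})$ are algebraically independent over $\bbQ$.
\begin{enumerate}
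\item[(i)] If a pair $(\eta,\eta')$ gives the same values of $c_4,c_6,c_4',c_6',\delta^N$ as $(\xi,\xi')$, then $\phi_{\eta,\eta'}=\phi_{\xi,\xi'}$.
\item[(ii)] If $c_4,c_6,c_4',c_6',\delta^N$ lie in $K$, then $\phi_{\xi,\xi'}$ is an $(N,1)$-congruence over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\eta=g\xi$ and $\eta'=gh\xi'$ with $g,h\in G_N$. As $\det g\in\mu_N$, we have $\delta(\xi,h\xi')=\zeta\,\delta(\xi,\xi')$ for some $\zeta\in\mu_N$. This is a bilinear relation between $\xi$ and $\xi'$ with coefficients in $\Qbar$. Since $a/b$ and $a'/b'$ are algebraically independent, it holds identically. So $h$ is the scalar $\zeta$, and $\zeta\in\mu_N\cap\mu_{2k}=\mu_k$. Lemma~\ref{lem:level}(iii) gives $\iota_{\eta'}=\iota_{g\xi'}$, and Lemma~\ref{lem:level}(ii) gives $\phi_{g\xi,g\xi'}=\phi_{\xi,\xi'}$.

(ii) For $\sigma\in\Gal(\Kbar/K)$ we have $\sigma\phi_{\xi,\xi'}\sigma^{-1}=\phi_{\sigma\xi,\sigma\xi'}$. Now apply (i).
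\end{proof}

\subsection{Symmetric bi-invariants}
Put $s_0=aa'$, $s_1=ab'+a'b$ and $s_2=bb'$, so that $\delta^2=s_1^2-4s_0s_2$. The next two lemmas are identities in $a,b,a',b'$, and follow on expanding both sides.

\begin{lemma}\label{lem:three}
Let $N=3$ and put
\[
A=\delta^2,\quad P=s_0^2-4s_1s_2,\quad R=4s_2^2+2s_0s_1,\quad U=s_0^3+s_1^3+6s_0s_1s_2-8s_2^3 .
\]
Then
\begin{gather*}
c_4c_4'=P^2-4AR,\qquad c_6c_6'=P^3+R^3+6APR-8A^3,\qquad 144DD'=R^2-4AP,\\
U^2=P^3+R^3+A^3-3APR,\qquad 3(c_4'D-c_4D')=\delta U .
\end{gather*}
\end{lemma}

For level $5$ define polynomials in $\beta,\tau,d$ by
\begin{align*}
\Phi_4={}&16d^2-8(\beta^2+39\beta\tau-26\tau^2)d+\beta^4+228\beta^3\tau+494\beta^2\tau^2-228\beta\tau^3+\tau^4,\\
\Phi_6={}&-64d^3+24(2\beta^2-102\beta\tau-187\tau^2)d^2\\
&-12(\beta^4-207\beta^3\tau-391\beta^2\tau^2-1173\beta\tau^3+46\tau^4)d\\
&+\beta^6-522\beta^5\tau-10005\beta^4\tau^2-10005\beta^2\tau^4+522\beta\tau^5+\tau^6 .
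\end{align*}

\begin{lemma}\label{lem:five}
Let $N=5$ and put $B=s_1(s_0^5-s_2^5)-s_0s_2(s_1^4+s_0s_1^2s_2+2s_0^2s_2^2)$. For $(\beta,\tau,d)=(B/\delta,\ \delta^5,\ DD'/\delta^2)$ we have
\[
c_4c_4'=\Phi_4,\qquad c_6c_6'=\Phi_6,\qquad (DD')^5=\tau^2d^5 .
\]
\end{lemma}

\subsection{Combining the two levels}
Let $\beta,\tau,d\in K$ with $\tau d\ne0$. Define $J,J'\in\Kbar$, up to order, by
\begin{equation}\label{eq:J}
JJ'=\frac{\Phi_4^3}{1728^2\tau^2d^5},\qquad (J-1)(J'-1)=\frac{\Phi_6^2}{1728^2\tau^2d^5}.
\end{equation}
If $\Phi_4\Phi_6\neq0$, put $\kappa=J/(J-1)$ and
\begin{equation}\label{eq:curves}
E:\ Y^2=X^3-27\kappa X-54\kappa,\qquad E':\ Y^2=X^3-27\frac{\Phi_4}{\kappa}X-54\frac{\Phi_6}{\kappa}.
\end{equation}

\begin{prop}\label{prop:glue}
Suppose that $\beta/\tau$ and $d/\tau^2$ are algebraically independent over $\bbQ$. Suppose also that $P,R_0,\delta_0,\Theta\in K$ satisfy
\begin{align}
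\Phi_4&=P^2-4\Theta\delta_0^2R_0,\label{eq:m4}\\
\Phi_6&=P^3+\Theta R_0^3+6\Theta\delta_0^2PR_0-8\Theta^2\delta_0^6,\label{eq:m6}\\
144^3\tau^2d^5&=\Theta^2(R_0^2-4\delta_0^2P)^3.\label{eq:m12}
\end{align}
Put $n=P^3+\Theta R_0^3+\Theta^2\delta_0^6-3\Theta\delta_0^2PR_0$ and $L=K(\sqrt n)$. Then:
\begin{enumerate}
\item[(i)] $J$ and $J'$ are algebraically independent over $\bbQ$, and $K(J,J')=L$;
\item[(ii)] the curves \eqref{eq:curves} have $j$-invariants $1728J$ and $1728J'$, and there is a $(15,1)$-congruence $\phi$ between them over $L$;
\item[(iii)] if $L\ne K$, the conjugate of $(E,E',\phi)$ over $K$ is isomorphic over $\Kbar$ to $(E',E,\phi^{-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose a pair $(\xi,\xi')$ for each of $N=5$ and $N=3$.

For $N=5$, consider the rational map $(B/\delta^6,DD'/\delta^{12})\colon\bbP^1\times\bbP^1\dashrightarrow\bbA^2$. On the line $\xi'=(1,0)$ it is $(a^5/b^5,0)$. So the closure of its image is irreducible and strictly contains a line, and the map is dominant. Its image therefore contains $(\beta/\tau,d/\tau^2)$. After scaling $\xi$ we obtain a pair over $\Kbar$ with $(B/\delta,\delta^5,DD'/\delta^2)=(\beta,\tau,d)$. For this pair $a/b$ and $a'/b'$ are algebraically independent, and hence so are the two $j$-invariants.

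For $N=3$, choose $\theta$ with $\theta^3=\Theta$. The quadratic forms $A,P,R$ in $s_0,s_1,s_2$ have no common non-trivial zero, so they define a surjection $\bbA^3\to\bbA^3$. The map $(\xi,\xi')\mapsto(s_0,s_1,s_2)$ is also surjective, since binary quadratic forms factor over $\Kbar$. So there is a pair at which $(A,P,R)$ takes the value $(\delta_0^2\theta^2,P,R_0\theta)$. For it $\delta=\pm\delta_0\theta$ and $U^2=n$.

By Lemmas~\ref{lem:three} and~\ref{lem:five} and the hypotheses, both pairs satisfy
\begin{equation}\label{eq:both}
c_4c_4'=\Phi_4,\qquad c_6c_6'=\Phi_6,\qquad (DD')^N=\tau^2d^5,\qquad \delta^N\in K .
\end{equation}
By \eqref{eq:J}, both give the unordered pair of $j$-invariants $\{1728J,1728J'\}$. Exchanging $\xi$ and $\xi'$ preserves \eqref{eq:both}, so we may assume that $j(E_\xi)=1728J$ for both values of $N$.

(i) We have seen that $J$ and $J'$ are algebraically independent. For $N=3$ put $H=144DD'$. Then $J=(12c_4D'/H)^3$ and $J'=(12c_4'D/H)^3$, so Lemma~\ref{lem:three} gives
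\[
J-J'=-4\delta U\,(16AU^2+3\Phi_4H)/H^3 .
\]
Since $\delta\in\theta K$ and $A,H\in\theta^2K$, the right side lies in $UK$. As $J+J'\in K$ and $J\ne J'$, we get $K(J,J')=K(U)=L$.

(ii) Replacing $(\xi,\xi')$ by $(\lambda\xi,\lambda^{-1}\xi')$ preserves \eqref{eq:both}. So for each $N$ we may arrange that $c_4(\xi)=c_6(\xi)=\kappa$. Then $E_\xi=E$ and $E_{\xi'}=E'$. Lemma~\ref{lem:crit}(ii) gives a $(3,1)$-congruence $\phi_3$ and a $(5,1)$-congruence $\phi_5$ over $L$ between these same two curves. Take $\phi=\phi_3\oplus\phi_5$.

(iii) Let $\sigma\in\Gal(\Kbar/K)$ exchange $J$ and $J'$. Choose $\mu\in\Kbar$ with $\sigma(\kappa)=\mu^4\Phi_4/\kappa=\mu^6\Phi_6/\kappa$, and for each $N$ choose $\lambda$ with $\lambda^k=\mu$. The pairs $(\sigma\xi,\sigma\xi')$ and $(\lambda\xi',-\lambda^{-1}\xi)$ give the same values of $c_4,c_6,c_4',c_6',\delta^N$. By Lemmas~\ref{lem:crit}(i) and~\ref{lem:level}(iii), the conjugate of $\phi_N$ is identified with $\phi_N^{-1}$ when $E'$ is rescaled by $\mu$ and $E$ by $-\mu^{-1}$. These rescalings are the same for $N=3$ and $N=5$.
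\end{proof}

\section{Computing $Z(15,1)$}\label{sec:comp}

\subsection{A solution on a cubic surface}
Put $q=x^2-3x+1$, let $S$ be the surface $v^2=xu^2+q$, and let $K=\bbQ(S)$. Writing $s=v+x$ we have $x=(s^2-1)/(u^2+2s-3)$. Hence $K=\bbQ(u,s)$, and $S$ is rational over $\bbQ$. Put
\[
Q=u^2+4x-1,\qquad \omega=(1-x)u-v,\qquad \bar\omega=(1-x)u+v .
\]
At level $5$ we take
\begin{equation}\label{eq:five}
\begin{aligned}
\beta&=x(u^2-8x+3)\big((3x-1)u-(2x-1)v\big),\\
\tau&=\big((x-1)u^2-13x+5\big)u-(u^2-8x+3)v,\\
d&=xq^2Q^3 .
\end{aligned}
\end{equation}
At level $3$ we take
\[
\Theta=xq^2\tau,\qquad \delta_0=6\omega,\qquad R_0=12q\rho,\qquad P=\frac{q^2(\rho^2-xQ^5)}{\omega^2},
\]
where
\[
\rho=\big(-(6x^2+10x)u^2+62x^2-6x-8\big)u+\big(-u^4+(18x+6)u^2-32x^2+6x+3\big)v .
\]

\begin{lemma}\label{lem:id}
These elements of $K$ satisfy \eqref{eq:m4}, \eqref{eq:m6} and \eqref{eq:m12}. Moreover
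\begin{equation}\label{eq:n}
n=Ff_1^2f_2^2,
\end{equation}
where $F$ is the polynomial of Theorem~\ref{thm:Z} and
\begin{align*}
f_1={}&\bar\omega\big((9x+1)u^2+4uv\big)+(89x^2-32x-1)u-(64x^2-47x+9)v,\\
f_2={}&\bar\omega^2\big((5x^2+14x+1)u^2-(10x+6)uv-92x^3-119x^2+98x-15\big)\\
&-8(9x^2+11x-4)qu\bar\omega-16(x^2+4x-1)q^2 .
\end{align*}
\end{lemma}

\begin{proof}
By definition $R_0^2-4\delta_0^2P=144xq^2Q^5$, which gives \eqref{eq:m12}. The other three identities are direct computations. After multiplication by $\omega^6$ both sides are polynomials in $x,u,v$. On expanding and replacing $v^2$ by $xu^2+q$, they become the same element of $\bbZ[x,u]\oplus\bbZ[x,u]v$.
\end{proof}

As a check on the transcription of these formulae, at $(x,u,v)=(2,3,\sqrt{17})$ the common values of the two sides of \eqref{eq:m4}, \eqref{eq:m6} and \eqref{eq:n} are
\begin{gather*}
2^8(312414984-75077064\sqrt{17}),\\
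2^{12}(-7781219165664+1875990334176\sqrt{17}),\\
2^{12}(-7793080427232+1888459243488\sqrt{17}).
\end{gather*}

\begin{lemma}\label{lem:indep}
The functions $\beta/\tau$ and $d/\tau^2$ are algebraically independent, and $F$ is not a square in $\Qbar(S)$.
\end{lemma}

\begin{proof}
The curve $Q=0$ on $S$ is given by $u^2=1-4x$ and $v^2=(1-3x)(1+x)$, so it is geometrically irreducible. On it $d=0$. The function $\beta/\tau$ is not constant on it, taking the value $-1/8$ above $x=1/4$ and $0$ above $x=1/3$. Since $d\neq0$ in $K$, the closure of the image of $(\beta/\tau,d/\tau^2)\colon S\dashrightarrow\bbA^2$ strictly contains a line. It is therefore $\bbA^2$.

The surface $S$ is smooth at the generic point of the line $u=1$, $v=x-1$. The restriction of $F$ to this line is $-16(27x^4-8x^3-22x^2+12x-1)$, which has a simple zero at $x=-1$. So $F$ is not a square.
\end{proof}

\subsection{The model for $Z(15,1)$}

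\begin{proof}[Proof of Theorem~\ref{thm:Z}]
By Lemmas~\ref{lem:id} and~\ref{lem:indep}, the surface $\Sigma$ is geometrically integral and Proposition~\ref{prop:glue} applies with $L=\bbQ(\Sigma)$. The triple $(E,E',\phi)$ defines a rational map
\[
\psi\colon\Sigma\dashrightarrow Z(15,1)
\]
over $\bbQ$. It is dominant because $J$ and $J'$ are algebraically independent. Let $m$ be its degree.

We bound $m$ by comparing canonical volumes over $\bbC$. For a surface $T$ with plurigenera $P_i(T)$, put $\vol(T)=\limsup 2P_i(T)/i^2$. If $T$ is of general type, this is the self-intersection of the canonical class of its minimal model. The surface $Z(15,1)$ is of general type \cite[Theorem~4]{KS}, so Noether's inequality and Lemma~\ref{lem:pg} give
\[
\vol(Z(15,1))\ge2p_g-4\ge4 .
\]
On a suitable smooth model of $\Sigma$, the canonical class is the pullback of that of the minimal model of $Z(15,1)$ plus an effective divisor. Hence $\vol(\Sigma)\ge4m$.

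On the other hand, homogenising the equations of $\Sigma$ gives an integral complete intersection of degrees $3$ and $4$ in $\bbP(1,1,1,1,2)$, which avoids the singular point of that space. Its dualising sheaf is $\mathcal O(1)$, which is ample of degree $6$. Each $i$-canonical form on a resolution gives a section of the pullback of $\mathcal O(i)$ to the normalisation. Hence $\vol(\Sigma)\le6$.

Thus $m=1$ and $\psi$ is birational. By Proposition~\ref{prop:glue}(iii) it takes $z\mapsto-z$ to the involution defining $W(15,1)$. So $W(15,1)$ is birational over $\bbQ$ to the rational surface $S$.
\end{proof}

\begin{remark}
We indicate how the formulae were found; this plays no part in the proofs. The starting point was the configuration of cusp curves and modular curves on $Z(15,1)$, as studied in \cite{Her,KS,FrH}. Contracting the modular $(-1)$-curves, and the curves which then become exceptional, leads to a surface with $c_1^2=6$ and $p_g=4$. This suggests a canonical map of degree $2$ onto a cubic surface. Restricting to the curves above $(j,j')=(\infty,\infty)$ determines the cubic and the quartic $F$. The functions $\beta,\tau,d,\rho$ were then interpolated from their behaviour along the cusp curves and a few modular curves.
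\end{remark}

\section{Curves on $Z(15,1)$ and examples of $15$-congruences}\label{sec:curves}

\subsection{An elliptic curve on $Z(15,1)$}
The quadric $(4x-1)v=(3-7x)u$ cuts out a twisted cubic on $S$, together with some lines. Indeed, the identity
\[
(3-7x)^2-x(4x-1)^2=(9-16x)(x^2-3x+1)
\]
shows that
\begin{equation}\label{eq:param}
x=\frac{9-w^2}{16},\qquad u=\frac{4x-1}{w},\qquad v=\frac{3-7x}{w}
\end{equation}
is a curve on $S$. Substituting in $F$ gives
\begin{align*}
w^4F&=16(-6912x^6+6624x^5+2925x^4-6450x^3+3345x^2-752x+64)\\
&=16(48x^2-39x+8)^2(1-3x)(1+x).
\end{align*}
The square factor is what makes the preimage of this curve in $\Sigma$ have genus $1$. We have $256(1-3x)(1+x)=(3w^2-11)(25-w^2)$. So \eqref{eq:param} and
\[
z=\frac{(48x^2-39x+8)\,y}{4w^2}
\]
define a rational map $\cC\dashrightarrow\Sigma$ over $\bbQ$. From now on $\cC$ denotes the smooth projective model.

\begin{lemma}\label{lem:rank}
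The set $\cC(\bbQ)$ is infinite.
\end{lemma}

\begin{proof}
The curve $\cC$ has genus $1$ and has the rational point $(\frac{25}{13},\frac{240}{169})$. The non-constant map $(w,y)\mapsto(-3w^2,3wy)$ takes it to the elliptic curve
\[
Y^2=X(X+11)(X+75).
\]
The image of our point has $X=-1875/169\notin\bbZ$, so it has infinite order by the Nagell--Lutz theorem. Isogenous elliptic curves have the same rank.
\end{proof}

\subsection{An infinite family of $15$-congruences}
Let $\Sigma^\circ\subset\Sigma$ be the open set where $vz\tau d\,\Phi_4\Phi_6\ne0$. It is smooth, since $vz\ne0$. By \eqref{eq:J} the functions $J$ and $J'$ are integral over its coordinate ring. So they are regular on $\Sigma^\circ$, and $J$, $J'$, $J-1$, $J'-1$ are units. The equations \eqref{eq:curves} therefore define elliptic curves over $\Sigma^\circ$. Their $15$-torsion schemes are finite \'etale over a normal base, so $\phi$ extends to an isomorphism over $\Sigma^\circ$ preserving the Weil pairing.

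The rational point $p_0=(-5,0)$ of $\cC$ has $(x,u,v)=(-1,1,-2)$. There
\[
(\beta,\tau,d)=(120,40,1600),\qquad \Phi_4=96^2\tau^4,\qquad \Phi_6=-(96^3+1728)\tau^6 .
\]
As $z$ is not identically zero on $\cC$, the generic point of $\cC$ maps into $\Sigma^\circ$. Let $\cE$ and $\cE'$ be the resulting elliptic curves over $\bbQ(\cC)$, with $j$-invariants $j=1728J$ and $j'=1728J'$. By \eqref{eq:J} we have $j(p_0)=j'(p_0)=-96^3$.

\begin{lemma}\label{lem:poles}
\begin{enumerate}
\item[(i)] At a point of $\cC$ with $w=\sqrt5$, exactly one of $j$ and $j'$ has a pole.
\item[(ii)] At a point of $\cC$ with $w=3$, the functions $j$ and $j'$ have poles of orders $1$ and $4$, in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:J},
\begin{equation}\label{eq:sum}
J+J'=1+\frac{\Phi_4^3-\Phi_6^2}{1728^2\tau^2d^5}.
\end{equation}

(i) Here $(x,u,v)=(1/4,0,\sqrt5/4)$, so $d=0$, $\tau\ne0$ and $\beta/\tau=-1/8$. For $d=0$, Klein's relation reads $\Phi_4^3-\Phi_6^2=1728\beta\tau(\beta^2-11\beta\tau-\tau^2)^5$, which is non-zero at our point. So $J+J'$ has a pole while $JJ'/(J+J')$ is regular. The first fact shows that at least one of $J,J'$ has a pole, and the second shows that not both do.

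(ii) Here $(x,u,v)=(0,-1/3,1)$, the function $x$ is a local parameter, and $\tau=-128/27$. From \eqref{eq:five} we find $\beta/\tau=-7x/8+O(x^2)$ and $d/\tau^2=-x/32+O(x^2)$. Hence $\Phi_4$ is a unit and
\[
\frac{\Phi_4^3-\Phi_6^2}{\tau^{12}}=1728\Big(\frac d{\tau^2}-\frac\beta\tau\Big)+O(x^2)=1458x+O(x^2).
\]
By \eqref{eq:J} and \eqref{eq:sum}, the functions $JJ'$ and $J+J'$ have poles of orders $5$ and $4$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:mono}
The absolute Galois group of $\Qbar(\cC)$ acts on $\cE[15]$ with image $\SL_2(\bbZ/15\bbZ)$. This image is normally generated by the inertia group at a point with $w=3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poles}(ii) and the theory of the Tate curve, this inertia group contains an element acting as a transvection on both $\cE[3]$ and $\cE[5]$. Such an element normally generates $\SL_2(\bbZ/15\bbZ)$. It remains to prove the first assertion.

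Let $\ell\in\{3,5\}$, and suppose that $\cE[\ell]$ is reducible over $\Qbar(\cC)$. Because of the transvection the stable line is unique, so it is defined over $\bbQ(\cC)$. Then $j$ lifts to a morphism $\cC\to X_0(\ell)$ over $\bbQ$. Evaluating at $p_0$ shows that the curve $Y^2+Y=X^3-38X+90$, whose $j$-invariant is $-96^3$, has a rational $\ell$-isogeny. But its characteristic polynomials of Frobenius at $2$ and $5$ are $T^2+2$ and $T^2+T+5$. These are irreducible modulo $5$ and modulo $3$ respectively, a contradiction.

An irreducible subgroup of $\SL_2(\bbF_\ell)$ containing a transvection is the whole group. The solvable group $\SL_2(\bbF_3)$ and the perfect group $\SL_2(\bbF_5)$ have no common non-trivial quotient, so Goursat's lemma completes the proof.
\end{proof}

The specialisation argument below follows \cite[Theorem~1.5]{F9} and \cite[Section~6.2]{Fr12}.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
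The set $\cC(\bbQ)$ is infinite by Lemma~\ref{lem:rank}, and $j$ is non-constant by Lemma~\ref{lem:poles}. So the first assertion follows from (i) and (ii).

(i) All but finitely many points of $\cC(\bbQ)$ map to $\Sigma^\circ(\bbQ)$, where the congruence $\phi$ specialises.

(ii) Only finitely many rational numbers are CM $j$-invariants, so we may assume that $\cE_p$ has no complex multiplication. Suppose that $\cE_p$ and $\cE'_p$ are isogenous over $\Qbar$. An isogeny of minimal degree $m$ is unique up to sign, so its kernel is cyclic and defined over $\bbQ$. By Mazur \cite{Maz} and Kenku \cite{Ken}, a rational cyclic isogeny has degree $m\le163$.

Thus $(j(p),j'(p))$ is a zero of one of finitely many modular polynomials. Each of these is monic in both variables, up to sign. If one vanished identically at $(j,j')$, then $j$ and $j'$ would have the same poles, contrary to Lemma~\ref{lem:poles}(i). So there are only finitely many such $p$.

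(iii) Let $H$ be a proper subgroup of $\GL_2(\bbZ/15\bbZ)$ with surjective determinant. Let $\cC_H\to\cC$ be the cover of smooth projective curves parametrising $H$-orbits of bases of $\cE[15]$. By Lemma~\ref{lem:mono} it is geometrically connected of degree greater than $1$, and it is ramified above $w=3$. By the Riemann--Hurwitz formula $\cC_H$ has genus at least $2$, so $\cC_H(\bbQ)$ is finite by Faltings' theorem \cite{Fal}.

Suppose that $p$ maps to $\Sigma^\circ$ and that the mod $15$ image of $\cE_p$ is a proper subgroup. This subgroup is one of the finitely many $H$ above, and $p$ lifts to $\cC_H(\bbQ)$. This happens for only finitely many $p$. The statement for $\cE'_p$ follows from (i).
\end{proof}

\end{document}
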